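# Two-Photon Decay of a Spin-One Particle to All Orders in a Uniform External Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A background field opens the decay of a spin-one particle into two photons, which Yang's theorem forbids in vacuum. We show that a magnetic field allows exactly twelve amplitudes, six if CP is conserved, and two of these at first order in the field. The numbers given earlier were fifteen, nine and four. We then calculate the fermion-loop amplitude to all orders in the field, at leading power in the mass $M$ of the particle. The result is a single integral over Airy-type functions. It holds for arbitrary vector and axial couplings, for a particle at rest or moving in a magnetic field, and in a crossed field. For a fermion of charge $q$ and mass $m$, the field expansion is controlled by $|q|BM/m^3$ rather than $|q|B/m^2$. When this parameter is large, the rate grows as $B^{2/3}$ instead of $B^2$. For the electron loop in $Z\to\gamma\gamma$, the known first-order rate is too large by a factor of about $10^4$ at $4\times10^{12}$ G.

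## 1 Introduction

Rotational invariance and Bose symmetry prevent a massive spin-one particle $V$ from decaying into two photons [1, 2]. An external field supplies a preferred direction and lifts this restriction. Angom, Bhattacharya and Rindani [3] studied the decay in a uniform magnetic field without choosing a model. They listed fifteen structures, of which nine respect CP and four survive in a weak field. The form factors multiplying these structures were left undetermined.

Tinsley [4] calculated the fermion loop for $Z\to\gamma\gamma$ to first order in the field, taking $|q|B/m^2$ as the expansion parameter. The same vertex enters $\gamma\gamma\to\nu\bar\nu$. There it is known to first order in the field [5–7], and in very strong fields at energies well below $\sqrt{|q|B}$ [8]. Integral representations exact in the field exist for the three-photon vertex in magnetic [9] and crossed [10] fields. A recent calculation treats two gluons and a photon, all massless and on shell [11].

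In this article we first find the minimal set of amplitudes. We then obtain our main result, Eq. (7), which gives the whole fermion-loop amplitude of a heavy particle to all orders in the field, with a bound on the remainder. To our knowledge the decay of a heavy vector particle has been evaluated before only to first order. Our formula reproduces that order and shows that it fails far below the critical field $m^2/|q|$.

We work in the rest frame of $V$, where a particle moving through a magnetic field sees both $\mathbf E$ and $\mathbf B$. As in [3, 4], the photons are transverse and have their vacuum dispersion relation, since corrections to it are of higher order in the coupling.

Section 2 sets up the symmetry conditions and recovers Yang's theorem. Section 3 solves them in a field, states the loop result and draws its consequences. Section 4 summarizes, and the loop is evaluated in the appendix.

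## 2 Yang's theorem

We use the helicity method [12], and allow the particle any integer spin $J$. Let the photons have momenta $\pm M\mathbf n/2$, with $\mathbf n$ along the $z$ axis. Denote by $H_{\mu\sigma_1\sigma_2}$ the amplitude for spin projection $\mu$ when the polarization vectors inserted in it are $\mathbf e_j=(\hat{\mathbf x}+i\sigma_j\hat{\mathbf y})/\sqrt2$, with $\sigma_j=\pm1$. For any vector we write $X_\pm=X_x\pm iX_y$.

Let $\mathbf X$ stand for both background fields. Invariance under rotations about $\mathbf n$ gives

$$
H_{\mu\sigma_1\sigma_2}(e^{i\varphi}X_+,e^{-i\varphi}X_-,X_z)=e^{iw\varphi}H_{\mu\sigma_1\sigma_2}(X_+,X_-,X_z),\qquad w=\mu+\sigma_1+\sigma_2 . \tag{1}
$$

Bose symmetry is invariance under $\mathbf e_1\leftrightarrow\mathbf e_2$, $\mathbf n\to-\mathbf n$. A rotation by $\pi$ about the $x$ axis restores $\mathbf n$ and sends $|J,\mu\rangle$ to $(-1)^J|J,-\mu\rangle$. Hence

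$$
H_{\mu\sigma_1\sigma_2}(X_+,X_-,X_z)=(-1)^JH_{-\mu,-\sigma_2,-\sigma_1}(X_-,X_+,-X_z). \tag{2}
$$

These conditions are also sufficient. Equation (1) lets us extend the amplitude unambiguously to every $\mathbf n$ by rotation, and Eq. (2) then makes it Bose symmetric.

In vacuum Eq. (1) requires $w=0$. For $J=1$ this means $\mu=0$ and $\sigma_1=-\sigma_2$, and Eq. (2) becomes $H=-H$. This is Yang's theorem. The vacuum rules for other spins are given in [13].

## 3 Two-photon decay in a uniform background field

### 3.1 The independent amplitudes

Take first $\mathbf E=0$ and regard the amplitude as a power series in $\mathbf B$. The monomial $B_+^rB_-^l$ satisfies Eq. (1) exactly when $r-l=w$. The general solution for any $J$ is therefore

$$
H_{\mu\sigma_1\sigma_2}=B_{\pm}^{|w|}\,f_{\mu\sigma_1\sigma_2}(B_z,B_+B_-), \tag{3}
$$

where the subscript is the sign of $w$. The $4(2J+1)$ series $f$ are unique, and Eq. (2) is their only constraint.

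For $J=1$ we translate this into 3-vectors. Let $\mathbf v$ and $\boldsymbol\beta$ be the parts of the polarization $\mathbf e_V$ and of $\mathbf B$ transverse to $\mathbf n$. Let $v_n$ and $B_n$ be their components along $\mathbf n$, and put $\tilde{\boldsymbol\beta}=\mathbf n\times\mathbf B$. The photons enter through

$$
\begin{aligned}
S&=\mathbf e_1\cdot\mathbf e_2,\qquad A=\mathbf n\cdot(\mathbf e_1\times\mathbf e_2),\\
Q(\mathbf x,\mathbf y)&=(\mathbf e_1\cdot\mathbf x)(\mathbf e_2\cdot\mathbf y)+(\mathbf e_2\cdot\mathbf x)(\mathbf e_1\cdot\mathbf y)-S\,\mathbf x\cdot\mathbf y ,
\end{aligned} \tag{4}
$$

with $\mathbf x,\mathbf y$ transverse. Here $S$ and $A$ span $e_{1+}e_{2-}$ and $e_{1-}e_{2+}$, while

$$
Q(\mathbf x,\mathbf y)=\tfrac12(x_+y_+e_{1-}e_{2-}+x_-y_-e_{1+}e_{2+}).
$$

The twelve monomials in Eq. (3) can thus be traded for the following structures.

- For $|w|=0$: $Sv_n$ and $Av_n$.
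- For $|w|=1$: $S$ or $A$ times $\mathbf v\cdot\boldsymbol\beta$ or $\mathbf v\cdot\tilde{\boldsymbol\beta}$, together with $Q(\mathbf v,\boldsymbol\beta)$ and $Q(\mathbf v,\tilde{\boldsymbol\beta})$.
- For $|w|=2$: $Q(\boldsymbol\beta,\boldsymbol\beta)v_n$ and $Q(\boldsymbol\beta,\tilde{\boldsymbol\beta})v_n$.
- For $|w|=3$: $Q(\boldsymbol\beta,\boldsymbol\beta)$ times $\mathbf v\cdot\boldsymbol\beta$ or $\mathbf v\cdot\tilde{\boldsymbol\beta}$.

The last pair also contains $\beta^2$ times terms with $|w|=1$. The change of basis is block triangular with constant invertible diagonal blocks, so it introduces no singularities.

Under photon exchange $v_n$, $B_n$ and $\tilde{\boldsymbol\beta}$ change sign, while $S$, $A$ and $Q$ do not. Each odd structure must therefore carry a factor $B_n$, which gives Table 1. *Every allowed amplitude is a unique combination of these twelve terms, with unconstrained form factors depending on $B_n^2$ and $B^2$.* If no expansion in the field is assumed, the same decomposition holds wherever $B_n\neq0$ and $\boldsymbol\beta\neq0$.

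| $J^{PC}$ | Terms | Orders in $B$ |
|---|---|---|
| $1^{--}$ | $A\,\mathbf v\cdot\boldsymbol\beta$, $\;Av_nB_n$ | 1, 1 |
| $1^{++}$ | $S(\mathbf v\cdot\tilde{\boldsymbol\beta})B_n$, $\;Q(\mathbf v,\tilde{\boldsymbol\beta})B_n$, $\;Q(\boldsymbol\beta,\tilde{\boldsymbol\beta})v_n$, $\;Q(\boldsymbol\beta,\boldsymbol\beta)(\mathbf v\cdot\tilde{\boldsymbol\beta})B_n$ | 2, 2, 2, 4 |
| $1^{+-}$ | $S\,\mathbf v\cdot\boldsymbol\beta$, $\;Sv_nB_n$, $\;Q(\mathbf v,\boldsymbol\beta)$, $\;Q(\boldsymbol\beta,\boldsymbol\beta)v_nB_n$, $\;Q(\boldsymbol\beta,\boldsymbol\beta)\,\mathbf v\cdot\boldsymbol\beta$ | 1, 1, 1, 3, 3 |
| $1^{-+}$ | $A(\mathbf v\cdot\tilde{\boldsymbol\beta})B_n$ | 2 |

*Table 1. A minimal basis in a magnetic field. The first column gives the quantum numbers of $V$ for which the terms conserve P and C. Parity reverses $\mathbf n$ and $\mathbf e_{1,2}$ and multiplies $\mathbf e_V$ by $P$. Charge conjugation reverses $\mathbf B$.*

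When both $\mathbf E$ and $\mathbf B$ are present, twelve structures with nonsingular form factors no longer suffice. Each monomial satisfying Eq. (1) is a rotational invariant times one of the $|w|+1$ monomials $E_\pm^rB_\pm^{|w|-r}$. For $J\ge1$ these give

$$
\sum_{\mu,\sigma_1,\sigma_2}(|w|+1)=4(J^2+3J+3) \tag{5}
$$

structures, or 28 for $J=1$.

No smaller set works. Modulo the four invariants $E_+E_-$, $B_+B_-$ and $E_\pm B_\mp$, these structures are linearly independent over the series in $E_z,B_z$. Bose symmetry does not lower this rank. Indeed, if $H=H_s+H_a$ is split into Bose-even and Bose-odd parts, then $B_zH$ is a combination of the Bose-even amplitudes $H_s$ and $B_zH_a$.

### 3.2 When CP is conserved

We return to a pure magnetic field. For a CP-even particle such as the $Z$, only the first two rows of Table 1 are allowed. There are six form factors, and two contribute at first order.

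The larger numbers in [3] arise because transversality implies $\mathbf e_1\times\mathbf e_2=A\mathbf n$. Five of the nine terms listed there contain this cross product, and they all reduce to the first row of Table 1. Our count also explains why the rate in [4] involves only two combinations of loop coefficients.

For a $1^{--}$ particle with P and C conserved, two form factors suffice at every field strength. Both multiply $A$, so the photons always have crossed linear polarizations, as in Yang's parity test [1].

### 3.3 The fermion loop to all orders in the field

Let $V$ couple to a fermion of charge $q$ and mass $m$ through

$$
V_\mu\bar\psi\gamma^\mu(g_V-g_A\gamma_5)\psi .
$$

We allow any constant field $F$ in which the vacuum is stable, that is, $\mathbf E\cdot\mathbf B=0$ and $|\mathbf B|\ge|\mathbf E|$. For the two photons define

$$
\boldsymbol\chi_{1,2}=\frac{qM}{2m^3}\,(\mathbf E_\perp\pm\mathbf n\times\mathbf B),\qquad \chi_j=|\boldsymbol\chi_j| , \tag{6}
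$$

where $\mathbf E_\perp$ is transverse to $\mathbf n$.

We take $M\to\infty$ with $m$ and $MF$ fixed, so that every power of $\chi_j$ is kept. The Landau-level thresholds become dense in this limit. We smooth them by the replacement $m^2\to m^2(1-i\delta)$ in the loop, with $\delta>0$ fixed. The appendix proves that, up to an overall phase convention,

$$
\boxed{
\begin{aligned}
\mathcal M={}&\frac{q^2g_Vm}{8\pi^2}\Big\{I_2(\chi_1)\,(\mathbf e_2\cdot\mathbf e_V)(\mathbf e_1\cdot\boldsymbol\chi_1)\\
&\qquad+I_0(\chi_1)\big[(\mathbf e_1\cdot\mathbf e_V)(\mathbf e_2\cdot\boldsymbol\chi_1)-(\mathbf e_1\cdot\mathbf e_2)(\mathbf e_V\cdot\boldsymbol\chi_1)\big]\\
&\qquad+(1\leftrightarrow2)\Big\}+O\!\left(\frac{\ln^2M}{M}\right),
\end{aligned}} \tag{7}
$$

where, with $\bar u=1-u$,

$$
I_r(\chi)=\int_0^1du\,(1-2u)^r\,\Phi(\chi u\bar u),\qquad
\Phi(x)=i\int_0^\infty dt\;e^{-(i+\delta)t-ix^2t^3/3}. \tag{8}
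$$

Neither the axial coupling nor the polarization of $V$ along $\mathbf n$ contributes at this power.

The constant in the remainder depends on $MF$ and on the smoothing width $\delta m^2$. With these held fixed, the bound is uniform as $m\to0$, so it covers arbitrarily large $\chi_j$. The regime described is thus $M^2\gg m^2,|qF|$.

Having taken the limit, we let $\delta\to0$. Then

$$
\Phi(x)=\pi z\,[\mathrm{Gi}(z)+i\,\mathrm{Ai}(z)],\qquad z=x^{-2/3},
$$

in terms of the Scorer and Airy functions. This type of limit is familiar from photon propagation at high energy [14], and such functions also occur in the field-induced axion–photon vertex [15].

At first order $I_0=1$ and $I_2=1/3$, and we can compare with Tinsley's independent Feynman-diagram calculation. With the couplings factored out, the five coefficients of [4] behave at large $M$ as

$$
(N_1,\dots,N_5)\simeq(0,\,-8,\,-\tfrac83,\,8,\,16)\,M^2/m^2 .
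$$

Their prefactor, in our couplings, is $q^3g_V/(64\pi^2M^2)$. Inserted in Eq. (23) of [4], they reproduce all three structures of Eq. (7) and its normalization. The amplitude for $\mathbf e_V=\mathbf n$ is proportional to $2N_4-N_5$ and cancels, as it should.

### 3.4 Properties of the decay amplitude

Let $V$ be at rest in a magnetic field that makes an angle $\theta$ with $\mathbf n$. Then $\boldsymbol\chi_2=-\boldsymbol\chi_1$, and both have magnitude

$$
\chi=\chi_0\sin\theta,\qquad \chi_0=\frac{M}{2m}\frac{B}{B_0},\qquad B_0=\frac{m^2}{|q|}.
$$

The braces in Eq. (7) reduce to $(I_0-I_2)(\mathbf e_1\times\mathbf e_2)\cdot(\mathbf e_V\times\boldsymbol\chi_1)$. Only the first term of Table 1 remains:

$$
\mathcal M=\frac{q^3g_VM}{24\pi^2m^2}\,R(\chi)\,A\;\mathbf v\cdot\boldsymbol\beta,\qquad
R(\chi)=6\int_0^1du\;u\bar u\,\Phi(\chi u\bar u). \tag{9}
$$

At $\theta=\pi/2$ this determines, for a heavy particle, the function left unknown in [3].

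We set $q^2=4\pi\alpha$, average over the spin of $V$ and include the factor $1/2$ for identical photons. The rate at which photon pairs are produced is

$$
\frac{d\Gamma}{d\cos\theta}=\frac{\alpha^2g_V^2m^2}{864\pi^3M}\,\chi^2|R(\chi)|^2 . \tag{10}
$$

For small $\chi$, expanding the cubic term in Eq. (8) gives the divergent asymptotic series

$$
R\sim6\sum_{n\ge0}\frac{(3n)!\,[(2n+1)!]^2}{3^n\,n!\,(4n+3)!}\,\chi^{2n}
=1+\frac{3}{35}\chi^2+\frac{20}{231}\chi^4+\cdots . \tag{11}
$$

The first-order rate is therefore

$$
\Gamma_1=\frac{\alpha^2g_V^2M}{2592\pi^3}\left(\frac{B}{B_0}\right)^2,
$$

and the corrections to it are governed by $\chi_0$, not by $B/B_0$.

For large $\chi$ we may take the limit under the $u$ integral, because Ai and Gi are bounded on the positive axis. This gives

$$
R\simeq C\,e^{i\pi/3}\chi^{-2/3},\qquad C=\frac{6\cdot3^{1/3}\,\Gamma(4/3)^3}{\Gamma(8/3)}\approx4.10 . \tag{12}
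$$

The angular distribution changes from $\sin^2\theta$ to $\sin^{2/3}\theta$. Integrating it, we find

$$
\Gamma\simeq21.2\,\chi_0^{-4/3}\,\Gamma_1\simeq1.05\times10^{-3}\,\frac{\alpha^2g_V^2}{M}\left(\frac{|q|BM}{2}\right)^{2/3}. \tag{13}
$$

The first-order rate diverges as $m^{-4}$ for a light fermion, whereas Eq. (13) is independent of $m$.

For the electron loop in $Z$ decay, $\alpha=1/137$ and $\sin^2\theta_W=0.2312$ give $\Gamma_1\approx1.1\times10^{-8}(B/B_0)^2$ MeV. Without our statistical factors $1/3$ and $1/2$, this is the electron-dominated value $6.6\times10^{-8}(B/B_0)^2$ MeV quoted in [4].

However, $\chi_0\approx8.9\times10^4B/B_0$ reaches unity already at $5\times10^8$ G. At a typical pulsar field, $B=0.1B_0\approx4\times10^{12}$ G, Eq. (13) gives $\Gamma/\Gamma_1\approx10^{-4}$.

## 4 Conclusion

The decay of a spin-one particle at rest in a magnetic field has twelve independent amplitudes. CP leaves six, and first order in the field leaves two. For a heavy particle, Eq. (7) gives the fermion-loop amplitude to all orders in any constant field with a stable vacuum. First-order perturbation theory fails at fields of order $(m/M)B_0$. Well above this scale the rate grows as $B^{2/3}$ and no longer depends on the fermion mass.

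The counting is model independent. Equation (7) is a one-loop, leading-power result, smoothed over Landau thresholds. Several fermions are included by adding their amplitudes, each with its own $\boldsymbol\chi_j$. A complete Standard Model rate would also need the hadronic and $W$ contributions, which we have not calculated.

## Appendix

## A Evaluation of the loop

### A.1 Exact representation

We use the metric $(-+++)$ and incoming momenta $k_1,k_2$ for the photons and $k_3$ for $V$. Thus

$$
k_1+k_2+k_3=0,\qquad -k_1\cdot k_2=k_2\cdot k_3=k_3\cdot k_1=M^2/2 .
$$

The polarizations $\varepsilon_j$ are purely spatial, and $\varepsilon_1,\varepsilon_2$ are orthogonal to all three momenta. We put $\phi_j^{\mu\nu}=k_j^\mu\varepsilon_j^\nu-\varepsilon_j^\mu k_j^\nu$ and use matrix notation for Lorentz indices.

For the vector coupling we use the worldline form of the one-loop effective action, given in Sec. 2 of [16]:

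$$
-2\int_0^\infty\frac{dT}{T}e^{-m^2T}\int\mathcal Dx\,\mathcal D\psi\;
e^{-\int_0^Td\tau\,(\frac14\dot x^2+\frac12\psi\dot\psi+iqA\cdot\dot x-iq\psi F\psi)} .
$$

In a constant field the path integral per unit volume is $(4\pi T)^{-2}\det^{-1/2}(\tan\mathcal Z/\mathcal Z)$, with $\mathcal Z=qFT$. For points separated by $uT$, the contractions $\langle xx\rangle$, $\langle\dot xx\rangle$, $\langle\dot x\dot x\rangle$ and $\langle\psi\psi\rangle$ are $-G$, $-D$, $N$ and $K/2$. With $W=e^{-i\mathcal Z(1-2u)}$ they read [16]

$$
\begin{aligned}
G(u)&=\frac{T}{2\mathcal Z}\left[\frac{W-\cos\mathcal Z}{\sin\mathcal Z}+i(1-2u)\right]
=Tu\bar u\left[1-\tfrac i3(1-2u)\mathcal Z+\tfrac13u\bar u\mathcal Z^2+\cdots\right],\\
D(u)&=i\,\frac{W-\cos\mathcal Z}{\sin\mathcal Z}=1-2u+2iu\bar u\mathcal Z+\cdots,\\
N(u)&=\frac2T\left[\delta(u)-\frac{\mathcal ZW}{\sin\mathcal Z}\right],\qquad K(u)=\frac{W}{\cos\mathcal Z}.
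\end{aligned} \tag{14}
$$

We have subtracted the coincidence limits of $G$ and $D$, which drop out by momentum conservation. The coincidence limit of $K$ is $-i\tan\mathcal Z$.

Each leg inserts $-i\int d\tau\,(\varepsilon_j\cdot\dot x-i\psi\phi_j\psi)e^{ik_j\cdot x}$ times its coupling. Let the fractions of the loop between the legs be $u_{31}=a$, $u_{23}=b$ and $u_{12}=c=1-a-b$, with $u_{ji}=1-u_{ij}$. They range over the triangle $\Delta$ given by $a,b,c\ge0$. Reversing the loop changes the sign of $F$ and of each vertex. The two orientations therefore add up to twice the part odd in $F$:

$$
\mathcal M_V=-\frac{iq^2g_V}{4\pi^2}\int dT\,e^{-m^2T}\,{\det}^{-1/2}\frac{\tan\mathcal Z}{\mathcal Z}\int_\Delta da\,db\;[Pe^\Omega]_{\rm odd}. \tag{15}
$$

The contour is $T=is+0$ with $s>0$. Delta functions on the boundary of $\Delta$ have weight $1/2$. Wick's theorem gives

$$
\begin{aligned}
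\Omega&=k_1G(c)k_2+k_2G(b)k_3+k_3G(a)k_1,\\
P&=t_1t_2t_3+C_{12}t_3+C_{23}t_1+C_{31}t_2+C_{123},\\
t_j&=\varepsilon_j\tan\mathcal Z\,k_j-i\sum_{l\ne j}\varepsilon_jD(u_{jl})k_l,\\
C_{ij}&=\varepsilon_iN(u_{ij})\varepsilon_j-\tfrac12\mathrm{tr}\,[\phi_iK(u_{ij})\phi_jK(u_{ji})],\\
C_{123}&=i\,\mathrm{tr}\,[\phi_1K(c)\phi_2K(b)\phi_3K(a)] .
\end{aligned} \tag{16}
$$

### A.2 Estimates at large mass

Set $m=1$. The smoothing supplies a factor $e^{-\delta s}$, and $\mathcal Z=O(s/M)$.

We first show that the region $s>\sqrt M$ is negligible. In a crossed field $\mathcal Z^3=0$, so $P$ grows at most polynomially and $\Omega$ is imaginary. Otherwise, a fixed Lorentz transformation makes the field purely magnetic, of strength $B'$. We shift this part of the contour to $\mathrm{Re}\,T=M^{-2}$, where all prefactors are bounded by powers of $M$ and $s$.

The part of $\Omega$ from the time and field directions is $T$ times a real number of order $M^2$, so its real part is bounded. In Fourier modes on the loop, the remaining part is

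$$
-\sum_{n\ne0}\sum_\pm\frac{|r_{n\pm}|^2}{(2\pi n)^2/T\mp4\pi inqB'},
$$

where $r_{n\pm}$ are the circular components of $\sum_jk_je^{2\pi in\tau_j/T}$. Its real part is nonpositive for $\mathrm{Re}\,T>0$. In both cases the tail is at most a power of $M$ times $e^{-\delta\sqrt M}$.

For $s\le\sqrt M$ we keep $T=is$, where $\Omega$ is imaginary. Using

$$
a\bar a+b\bar b-c\bar c=2ab,\qquad \sum_{u=a,b,c}u\bar u(1-2u)=6abc,
$$

we obtain

$$
\Omega=\Omega_0+\Omega_2,\qquad \Omega_0=Tab\,(M^2-2ic\kappa),\qquad \kappa=k_1\mathcal Zk_2=O(Ms). \tag{17}
$$

Here $\Omega_2=O(s^3)$, and its part odd in $F$ is $O(s^4/M)$. The same bounds hold for derivatives in $a$ and $b$.

Since $G(\bar u)=G(u)^T$, on each edge of $\Delta$ the exponent has the form $-k_jGk_j$. It is therefore even in $F$ and symmetric about the midpoint of the edge. In particular,

$$
\Omega|_{b=0}=-k_1G(a)k_1=-\tfrac i3s^3\chi_1^2a^2\bar a^2+O(s^5/M^2). \tag{18}
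$$

Call a function *tame* if it and each of its derivatives in $a,b$ are bounded on $\Delta$ by polynomials in $s$, independently of $M$. The determinant, $e^{\pm\Omega_2}$ and $(e^{\Omega_2}-1)/T$ are tame. In the rest of the appendix, $\simeq$ means equality up to terms whose absolute value, integrated with $e^{-\delta s}ds$, is $O(\ln^2M/M)$. For tame $h$ we have

$$
M\int_\Delta h\,e^{\Omega}\simeq0,\qquad \int_0^1da\,(h\,e^{\Omega})_{c=0}\simeq0, \tag{19}
$$

$$
TM^2\int_\Delta a\,h\,e^{\Omega}\simeq-\int_0^1da\,(h\,e^{\Omega})_{b=0}, \tag{20}
$$

$$
\frac{M^2}{T}\int_\Delta h\,[e^\Omega]_{\rm odd}\simeq0 . \tag{21}
$$

Equation (20) also holds with $a$ and $b$ interchanged.

To prove these rules, absorb $e^{\Omega_2}$ in $h$ and note that

$$
\partial_b\Omega_0=TM^2a\rho,\qquad \rho=1+O(s/M).
$$

Integration by parts bounds the $b$ integral by a polynomial in $s$ times $\min\{1,(M^2sa)^{-1}\}$. The $a$ and $s$ integrals then give $O(\ln^2M/M^2)$, which proves the first part of Eq. (19). On $c=0$ the phase is $M^2sa\bar a$, and the stationary-phase bound $(M^2s)^{-1/2}$ proves the second part.

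Equation (20) follows by integrating $TM^2ae^{\Omega_0}=\rho^{-1}\partial_be^{\Omega_0}$ by parts and using Eq. (19).

In Eq. (21), the odd part of $\Omega_2$ is covered by Eq. (19). For the rest we write

$$
[e^{\Omega_0}]_{\rm odd}=-iTabc\,\kappa\int_{-1}^1d\eta\;e^{\Omega_0(\eta F)} .
$$

The integrand in Eq. (21) is then $M\cdot TM^2abc$ times a tame function times $e^{\Omega_0(\eta F)}$. The same integration by parts has no boundary terms, and Eq. (19) applies to what remains.

The real part of $m^2$ enters Eq. (15) only through a phase, so none of these bounds depends on it.

### A.3 Polarization of $V$ transverse to the photon axis

The polynomial $P$ is at most cubic in the momenta, and each power of $\mathcal Z$ costs a factor $1/M$. By Eq. (19), we need only terms of order $M^2$ or larger, delta-function terms, and terms singular at $T=0$.

When $\varepsilon_3$ is orthogonal to all the momenta, $P$ vanishes at $F=0$ and has no singular term. To first order in $\mathcal Z$,

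$$
\begin{aligned}
t_j&=\varepsilon_j\mathcal Z\Big(k_j+2\sum_{l\ne j}u_{jl}\bar u_{jl}k_l\Big),\\
C_{123}&=(1-2a)\,\mathrm{tr}\,\mathcal Z\phi_1\phi_2\phi_3+(1-2c)\,\mathrm{tr}\,\mathcal Z\phi_2\phi_3\phi_1+(1-2b)\,\mathrm{tr}\,\mathcal Z\phi_3\phi_1\phi_2 ,
\end{aligned} \tag{22}
$$

with

$$
\mathrm{tr}\,\mathcal Z\phi_i\phi_j\phi_l=-(\varepsilon_i\cdot\varepsilon_j)(k_j\cdot k_l)\,\varepsilon_l\mathcal Zk_i-(\varepsilon_j\cdot\varepsilon_l)(k_i\cdot k_j)\,\varepsilon_i\mathcal Zk_l .
$$

To the required accuracy, $C_{ij}=(\varepsilon_i\cdot\varepsilon_j)[k_i\cdot k_j+2\delta(u_{ij})/T]$. Eliminating $k_3$ and writing $p_j=qFk_j$, the terms of order $M^2$ in $P$ add up to

$$
\begin{aligned}
TM^2\Big\{&(\varepsilon_2\cdot\varepsilon_3)\,\varepsilon_1\cdot[a^2p_1-b(2a+b)p_2]\\
+\,&(\varepsilon_3\cdot\varepsilon_1)\,\varepsilon_2\cdot[b^2p_2-a(a+2b)p_1]\\
+\,&(\varepsilon_1\cdot\varepsilon_2)\,\varepsilon_3\cdot[a^2p_1+b^2p_2]\Big\}.
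\end{aligned} \tag{23}
$$

By Eq. (20), the terms containing $ab$ drop out. Each $TM^2a^2$ becomes $-a$ on the edge $b=0$, and the symmetry of the exponent there turns this into $-1/2$. The delta function on the same edge adds

$$
(1-2a\bar a)(\varepsilon_2\cdot\varepsilon_3)(\varepsilon_1\cdot p_1).
$$

The delta function on $c=0$ is negligible by Eq. (19). The edge $b=0$ thus contributes

$$
\frac12\int_0^1da\,e^{-is^3\chi_1^2a^2\bar a^2/3}\Big[(1-2a)^2(\varepsilon_2\cdot\varepsilon_3)(\varepsilon_1\cdot p_1)+(\varepsilon_1\cdot\varepsilon_3)(\varepsilon_2\cdot p_1)-(\varepsilon_1\cdot\varepsilon_2)(\varepsilon_3\cdot p_1)\Big]. \tag{24}
$$

The edge $a=0$ gives the same expression with $1\leftrightarrow2$. Both are odd in $F$, and the transverse part of $p_j$ is $m^3\boldsymbol\chi_j$ up to a common sign. Inserting them in Eq. (15) gives Eq. (7).

On each of these edges one photon is emitted at short distance, while a collinear pair converts into the other. This is the configuration familiar from hard exclusive processes [17].

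### A.4 Polarization of $V$ along the photon axis

Now $\varepsilon_3=(k_1-k_2)/M$, so that

$$
\phi_3k_1=-Mk_1,\qquad \phi_3k_2=Mk_2,\qquad \phi_3\varepsilon_{1,2}=0 .
$$

Put $\zeta=\varepsilon_1\mathcal Z\varepsilon_2$, and recall that $S=\varepsilon_1\cdot\varepsilon_2$. The terms $t_1t_2t_3$, $C_{23}t_1$ and $C_{31}t_2$ are $M$ times tame functions and can be dropped. To the required accuracy the other factors are

$$
\begin{aligned}
t_3&=-iMc+\frac{2\kappa}{M}(a\bar a+b\bar b-1),\\
C_{12}&=S\left[-\frac{M^2}2+\frac2T\big(\delta(c)-1\big)\right]-i(1-2c)\left(S\kappa-\tfrac12M^2\zeta\right),\\
C_{123}&=-\tfrac i2M^3S-2cM\kappa S-\tfrac12(1-2c)M^3\zeta .
\end{aligned} \tag{25}
$$

The delta function is negligible by Eq. (19). The field-independent part of $P$ is

$$
iMS\left[\frac{2c}{T}-\frac{M^2}{2}(a+b)\right].
$$

Its first term drops out by Eq. (21). For the second, Eq. (17) gives

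$$
-\tfrac i2M^3(a+b)e^\Omega=-\frac{iM}{2T}(\partial_a+\partial_b)e^\Omega+M\kappa(c\bar c-2ab)e^\Omega+Mh\,e^\Omega ,
$$

with $h$ tame. The total derivative integrates to edge values of $e^\Omega$. These are even in $F$ and do not contribute to Eq. (15).

Adding the remaining terms, we may replace $P$ by

$$
\left(M\kappa S-\tfrac12M^3\zeta\right)(a+b)(1-2c)-4M\kappa S\,ab . \tag{26}
$$

Both $M\kappa$ and $M^3\zeta$ are $TM^2$ times a constant, so Eq. (20) applies. On $b=0$ it gives a multiple of $\int_0^1da\,(2a-1)e^\Omega$, which vanishes by symmetry. The same happens on $a=0$. This polarization therefore contributes only to the remainder in Eq. (7).

### A.5 The axial coupling

Write each propagator of the triangle as a numerator linear in the kinetic momentum times a proper-time exponential [18]. Each kinetic momentum is an insertion of $i\dot x/2$ on one arc of the scalar worldline, and the spin factors are analytic in $\mathcal Z$. The axial amplitude thus has the form of Eq. (15), with the same $\Omega$, except that charge conjugation selects the part even in $F$.

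The prefactor consists of terms cubic in the momenta and of linear terms multiplied by $m^2$ or $1/T$. Its coefficients are analytic in $\mathcal Z$ near zero and smooth on $\Delta$. The local ambiguity associated with the anomaly, $\epsilon_{\mu\nu\rho\sigma}\varepsilon_1^\mu\varepsilon_2^\nu\varepsilon_3^\rho(k_1-k_2)^\sigma$, vanishes because all four vectors are spatial.

Terms of second or higher order in $\mathcal Z$ are negligible by Eq. (19). First-order terms are $M^2$ times tame functions and multiply $[e^\Omega]_{\rm odd}$, so they are negligible by Eq. (21).

There remains the vacuum prefactor. Its only structure is $Av_n$, so Bose symmetry makes its coefficient odd under $a\leftrightarrow b$. The mean momenta of the three lines are

$$
\bar ak_1+bk_2,\qquad -ak_1+bk_2,\qquad -ak_1-\bar bk_2 .
$$

Since $k_1^2=k_2^2=0$, only alternating products of $k_1$ and $k_2$ survive in the Dirac trace. The cubic term is then proportional to $ab\bar b-ab\bar a=ab(a-b)$. The coefficient therefore has the form

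$$
M(a-b)\left(d_1M^2ab+d_2m^2+d_3/T\right), \tag{27}
$$

with numerical constants $d_i$.

Because $\Omega_0$ is symmetric in $a$ and $b$, we may replace $e^\Omega$ by $e^{\Omega_0}(e^{\Omega_2}-1)=Th\,e^{\Omega_0}$, with $h$ tame. The $d_2$ and $d_3$ terms then drop out by Eq. (19). The $d_1$ term is proportional to

$$
Mb(a-b)\,h\,\rho^{-1}\,\partial_be^{\Omega_0}.
$$

After integration by parts, its bulk part is negligible and its value on $b=0$ vanishes. On $c=0$, the factor $a-b$ is proportional to the derivative of the phase. A further integration by parts bounds that edge by a polynomial in $s$ times $\min\{M,(Ms)^{-1}\}$, whose $s$ integral is $O(\ln M/M)$.

The axial amplitude is thus part of the remainder, which completes the proof of Eq. (7).

## References

[1] C. N. Yang, Phys. Rev. **77**, 242 (1950).

[2] L. D. Landau, Dokl. Akad. Nauk SSSR **60**, 207 (1948).

[3] D. Angom, K. Bhattacharya and S. D. Rindani, arXiv:hep-ph/0601168.

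[4] T. M. Tinsley, Phys. Rev. D **65**, 013008 (2002) [arXiv:hep-ph/0106142].

[5] R. Shaisultanov, Phys. Rev. Lett. **80**, 1586 (1998) [arXiv:hep-ph/9709420].

[6] T. K. Chyi, C. W. Hwang, W. F. Kao, G. L. Lin, K. W. Ng and J. J. Tseng, Phys. Rev. D **62**, 105014 (2000) [arXiv:hep-th/9912134].

[7] D. A. Dicus and W. W. Repko, Phys. Lett. B **482**, 141 (2000) [arXiv:hep-ph/0003305].

[8] M. V. Chistyakov and N. V. Mikheev, arXiv:hep-ph/0211146.

[9] S. L. Adler, Annals Phys. **67**, 599 (1971).

[10] V. O. Papanyan and V. I. Ritus, Sov. Phys. JETP **34**, 1195 (1972); **38**, 879 (1974).

[11] A. Ayala, S. Bernal-Langarica, J. J. Medina-Serna and A. J. Mizher, arXiv:2608.21600.

[12] M. Jacob and G. C. Wick, Annals Phys. **7**, 404 (1959).

[13] S. Y. Choi and J. H. Jeong, arXiv:2102.11440.

[14] W. Y. Tsai and T. Erber, Phys. Rev. D **10**, 492 (1974); **12**, 1132 (1975).

[15] N. V. Mikheev, A. Ya. Parkhomenko and L. A. Vassilevskaya, arXiv:hep-ph/9903401.

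[16] M. Reuter, M. G. Schmidt and C. Schubert, Annals Phys. **259**, 313 (1997) [arXiv:hep-th/9610191].

[17] G. P. Lepage and S. J. Brodsky, Phys. Rev. D **22**, 2157 (1980).

[18] J. Schwinger, Phys. Rev. **82**, 664 (1951).
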